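# A short proof of the Weyl law for 1-cycles, and for cycles of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Staffa's Weyl law for the volume spectrum of 1-cycles in a compact Riemannian manifold. It works unchanged for $k$-cycles, $1\le k\le n-1$. It uses no parametric isoperimetric inequality, no parametric coarea inequality and no $\delta$-localized families.

## 1. Introduction

Let $M$ be a compact connected Riemannian $n$-manifold, possibly with boundary. Fix $1\le k\le n-1$ and put $d=n-k$. Let $\omega_p(M)=\omega_p^k(M)$ be the $p$-width of mod 2 relative $k$-cycles.

**Theorem 1.** There is a constant $\alpha=\alpha(n,k)>0$ such that, for every such $M$,
$$\lim_{p\to\infty}p^{-d/n}\,\omega_p(M)=\alpha\operatorname{Vol}(M)^{k/n}.$$

The case $k=1$ is the main theorem of Staffa [S1].

**Previous results.** The formula was conjectured by Gromov [Gr]. Liokumovich, Marques and Neves [LMN] proved it for $k=n-1$, and for all $k$ on contractible Euclidean domains. They also gave the argument for the lower bound. The difficulty lies in the upper bound.

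Guth and Liokumovich [GL] reduced the upper bound to parametric coarea and isoperimetric inequalities, and settled $k=1$, $n=3$. Staffa [S1, S2] proved the inequalities needed for $k=1$ and all $n$, using an approximation theory for $\delta$-localized families.

Recently Wu [W] proved Theorem 1 for all $k$. Wu transfers a Euclidean sweepout to the simplices of a triangulation and fills the boundary traces of the pieces by a homotopy-theoretic argument. The mass of the fillings is then removed by an iterated deformation, which adapts the localization of [GL] and has a correction term on every nonempty intersection of cutting balls.

**What is new.** The statement is known; the proof of the upper bound is new. It has two steps.

1. *Folding* (Section 3). One fixed sum of Lipschitz pushforwards turns relative cycles in a Euclidean domain into cycles in $M$. The boundary terms cancel in pairs, so nothing has to be filled. The mass is almost optimal away from the $(n-1)$-skeleton $\Sigma$ of a triangulation.

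2. *Merging allowances* (Section 5). We divide $\Sigma$ into tiny cells and let each cell carry a small mass free of charge. We then merge cells, one scale at a time, until the total free mass is negligible. Each merger uses one-parameter surgeries on single cycles in *disjoint* balls (Section 4). No compatibility conditions arise, and there is no induction over the skeleta of the parameter space.

**Borrowed ideas.** The Euclidean comparison domain and the lower bound come from [LMN]. Mod 2 cancellation in a grid is Guth's bend-and-cancel idea [Gu]. Deforming in disjoint regions, and the interpolation in Lemma 3, go back to Almgren and Pitts [P]. Staggered grids are classical in dimension theory [O]. A bound of $\dim X$ on the number of exceptional balls, and the reduction to closed manifolds, also appear in [W].

## 2. Conventions and quoted results

All coefficients are in $\mathbb Z_2$. A *chain* is a rectifiable chain $A$ of finite mass $\mathbf M(A)$. Its mass measure is $\|A\|$, and $A\llcorner Y$ is its restriction to a Borel set $Y$. It is *integral* if $\partial A$ also has finite mass.

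Let $\mathbf I_*(M,\partial M)=\mathbf I_*(M)/\mathbf I_*(\partial M)$ be the complex of relative integral chains, with mass $\|A\|(M\setminus\partial M)$. Let $\mathcal Z_k(M)$ be its space of $k$-cycles, with the flat topology.

The class $\lambda_M\in H^d(\mathcal Z_k(M))$ is defined by Almgren's gluing construction ([Gu], [LMN, §2.5]). Let $F:X\to\mathcal Z_k(M)$ be continuous. After subdividing $X$ finely, the values of $F$ at the vertices extend to a chain map $\phi:C_*(X)\to\mathbf I_{k+*}(M,\partial M)$ that sends faces of positive dimension to chains of arbitrarily small mass. For any such $\phi$ and any $d$-cycle $\xi$ of $X$,
$$\phi(\xi)=\langle F^*\lambda_M,\xi\rangle\,[M].\tag{1}$$

Parameter spaces $X$ are subcomplexes of uniform cubical grids on cubes $[0,1]^L$. The map $F$ is a *$p$-sweepout* if $(F^*\lambda_M)^p\ne0$. The width $\omega_p(M)$ is the infimum of $\sup_X\mathbf M(F)$ over $p$-sweepouts with no concentration of mass.

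Besides textbook geometric measure theory and topology, we use three results.

**(A) Euclidean Weyl law** [LMN, Theorems 1.3 and 2.8]. There is $\alpha(n,k)>0$ such that Theorem 1 holds for every smooth compact domain in $\mathbb R^n$ diffeomorphic to a ball.

**(B) Mass-continuous families** [LMN, Lemma 2.7 and Corollary 2.13]. Families that are continuous in the mass norm have no concentration of mass, and $\omega_p(M)$ can be computed using only such families.

The paper [LMN] assumes $H_j(M,\partial M)=0$ for $k<j<n$ in order to define $\lambda_M$ as a generator. The proof of (B) does not use this assumption; see [W, Lemma 2.3]. Our upper bound needs the second part of (B) only for the domains in (A).

**(C) Deformation theorem** [F, 4.2.9 and 4.2.26]. Let $A$ be an integral $k$-chain in $\mathbb R^n$ and $\rho>0$. Then $A=P+Q+\partial S$, where $P$ is a sum of $k$-faces of a cubical grid of side $\rho$ and $\mathbf M(Q)\le C(n)\rho\,\mathbf M(\partial A)$. The chains $P,Q,S$ are supported within $2n\rho$ of $\operatorname{spt}A$.

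### Transfers

Let $N$ and $M$ be compact connected $n$-manifolds. A *transfer* from $N$ to $M$ is a chain map $T:\mathbf I_*(N,\partial N)\to\mathbf I_*(M,\partial M)$ such that
$$T[N]=[M],\qquad \mathbf M(TA)\le C_T\,\mathbf M(A)\quad\text{for all }A.$$
A transfer is continuous in both the flat and the mass topologies. Applying $T$ to (1) gives $(T\circ F)^*\lambda_M=F^*\lambda_N$. So *transfers take $p$-sweepouts to $p$-sweepouts.*

Restriction to a compact connected smooth domain $R\subset\operatorname{int}N$ is a transfer. Indeed, given an integral chain $A$, add to $R$ a thin outer collar, chosen by slicing so that the restriction of $A$ is integral. Then collapse the collar onto $\partial R$. The result is an integral chain in $R$ that agrees with $A$ in $\operatorname{int}R$. This property determines it modulo $\mathbf I_*(\partial R)$ and is compatible with sums and boundaries. Its relative mass is $\|A\|(\operatorname{int}R)$.

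In Sections 3–5, $M$ is closed.

## 3. Folding

**Proposition 2.** For every $\varepsilon>0$ there are a smooth triangulation of $M$ with $(n-1)$-skeleton $\Sigma$, a smooth compact domain $U\subset\mathbb R^n$ diffeomorphic to a ball, and a transfer $T$ from $U$ to $M$, such that $\operatorname{Vol}(U)\le(1+\varepsilon)^{n+1}\operatorname{Vol}(M)$ and
$$\|Tz\|(M\setminus\Sigma)\le(1+\varepsilon)^k\,\mathbf M(z)\qquad\text{for all }z\in\mathcal Z_k(U).\tag{2}$$

*Proof.* Take an iterated barycentric subdivision of a smooth triangulation of $M$. Colour each vertex by the dimension of the face whose barycentre it is in the last subdivision. Every $n$-simplex $\sigma$ then has one vertex of each colour $0,\dots,n$.

Fix a simplex $\Delta\subset\mathbb R^n$ with vertices coloured in the same way, and with facets $\Delta_0,\dots,\Delta_n$. Let $e_\sigma:\Delta\to\sigma$ be the colour-preserving parametrization given by the triangulation. Every $(n-1)$-simplex lies in exactly two $n$-simplices. So, for each $i$, the maps $e_\sigma|_{\Delta_i}$ coincide in pairs. Splitting a chain among the facets, we get
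$$\sum_\sigma(e_\sigma)_\#A=0\qquad\text{for every chain $A$ in }\partial\Delta.\tag{3}$$

If the subdivision is fine enough, the metric on each $\sigma$ is nearly constant in affine coordinates. Hence there are invertible affine maps $h_\sigma$ of $\mathbb R^n$ such that, with $D_\sigma=h_\sigma^{-1}(\Delta)$, the map $e_\sigma h_\sigma:D_\sigma\to\sigma$ distorts lengths by a factor of at most $1+\varepsilon$.

Precompose the $h_\sigma$ with isometries so that they preserve orientation and the $D_\sigma$ lie far apart along a line. Enlarge each $D_\sigma$ slightly to a smooth convex body, join consecutive bodies by thin tubes, and smooth the corners. This gives a smooth ball $U$ that satisfies the volume bound and contains all the $D_\sigma$ in its interior.

Let $\pi:\mathbb R^n\to\Delta$ be the nearest-point retraction. The map $\pi h_\sigma$ sends $U\setminus\operatorname{int}D_\sigma$ into $\partial\Delta$. Its restriction $\partial U\to\partial\Delta$ has degree one, because $\partial U$ is homologous to $\partial D_\sigma$ in that set. Maps of $(n-1)$-spheres of equal degree are homotopic, so all these restrictions are Lipschitz homotopic to one Lipschitz map $f:\partial U\to\partial\Delta$. Inserting the homotopies in a thin collar of $\partial U$ gives Lipschitz maps $f_\sigma:U\to\Delta$ with
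$$f_\sigma=h_\sigma\text{ on }D_\sigma,\qquad f_\sigma(U\setminus\operatorname{int}D_\sigma)\subset\partial\Delta,\qquad f_\sigma|_{\partial U}=f.$$

Define
$$TA=\sum_\sigma(e_\sigma f_\sigma)_\#A .$$
If $A$ is a chain in $\partial U$, then $TA=\sum_\sigma(e_\sigma)_\#f_\#A=0$ by (3). So $T$ is a chain map on relative chains, bounded with respect to relative mass. Also $T[U]=\sum_\sigma[\sigma]=[M]$.

Finally, $e_\sigma f_\sigma$ is $(1+\varepsilon)$-Lipschitz on $D_\sigma$ and sends the rest of $U$ into $\Sigma$. The $D_\sigma$ are disjoint, so (2) follows. ∎

## 4. Surgery on a single cycle

The first lemma is a standard interpolation fact; compare [LMN, Theorem 2.11]. We include a proof.

**Lemma 3.** Let $b$ be an integral $k$-chain with $\partial b=0$ in a closed ball $D\subset\mathbb R^n$ centred at $0$. There is a mass-continuous path of cycles in $D$ from $0$ to $b$ with all masses at most $6\mathbf M(b)$.

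*Proof.* We first prove a discrete version.

(∗) *For every $\eta>0$ there is a finite sequence of cycles in $D$ from $0$ to $b$, with masses at most $3\mathbf M(b)$, whose consecutive differences have mass at most $\eta$.*

We may assume $\eta\le\mathbf M(b)$. For $t\in[0,1]$ let $b^t$ be the image of $b$ under $y\mapsto ty$, so $\mathbf M(b^t)=t^k\mathbf M(b)$. There is $\rho>0$ such that $\|b^t\|(K)\le\eta/3$ for all $t$ and all cubes $K$ of side $\rho$. For small $t$ this follows from the total mass. For the other $t$ it follows because $\|b\|$ has no atoms.

It suffices to join $b^t$ to $b^{t'}$ whenever $|t-t'|$ is below a fixed threshold. By the homotopy formula, $b^t+b^{t'}=\partial S$ with $S$ in $D$ and $\mathbf M(S)=O(|t-t'|)$. By slicing, some translate of the grid of half-open cubes $K$ of side $\rho$ satisfies
$$\partial(S\llcorner K)=(b^t+b^{t'})\llcorner K+e_K,\qquad\sum_K\mathbf M(e_K)\le 2n\,\mathbf M(S)/\rho\le\eta/3 .$$
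Add the cycles $\partial(S\llcorner K)$ to $b^t$ one at a time. Each has mass at most $\eta$. Each partial sum has mass at most $\mathbf M(b^t)+\mathbf M(b^{t'})+\eta/3$. This proves (∗).

Now put $\eta_i=2^{-i}\mathbf M(b)$ and start with the sequence $(0,b)$. Suppose we have a sequence with steps of mass at most $\eta_i$. For each pair of consecutive terms $w,w'$, apply (∗) to $w+w'$ with $\eta=\eta_{i+1}$, and add $w$ to the result. This refines the sequence to one with steps of mass at most $\eta_{i+1}$. All terms ever inserted between $w$ and $w'$ lie within $3(\eta_i+\eta_{i+1}+\cdots)=6\eta_i$ of $w$.

Index these sequences by nested finite subsets of $[0,1]$ with dense union, repeating terms if necessary. We obtain a uniformly continuous map on a dense set. It extends to $[0,1]$ because cycles in $D$ are complete in the mass norm. ∎

**Lemma 4.** There are $r_0\in(0,1]$ and $C_0$, depending only on $M$, with the following property. Let $0<r\le r_0$, $0<\theta\le1$, $y\in M$ and $z\in\mathcal Z_k(M)$. Suppose that
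$$\mu:=\|z\|(B(y,2r))\ge\theta^{-n}r^k .$$
Then there are a ball $O=B(y,s)$ with $r<s<2r$ and a mass-continuous path $b:[0,1]\to\mathcal Z_k(M)$ such that
$$b(0)=0,\qquad\mathbf M(b(t))\le C_0\mu,\qquad\mathbf M\big(b(1)+z\llcorner O\big)\le C_0\theta\mu .$$

Thus adding $b(1)$ to $z$ replaces $z\llcorner O$ by a chain of mass at most $C_0\theta\mu$.

*Proof.* By slicing, choose $s\in(r,2r)$ with $\mathbf M(\partial(z\llcorner O))\le\mu/r$. Work in normal coordinates on the ball of radius $(2n+2)r$ about $y$. They are 2-bi-Lipschitz if $r_0$ is small.

Apply (C) with $\rho=\theta r$ to get $z\llcorner O=P+Q+\partial S$ with $\mathbf M(Q)\le C\theta\mu$. The coordinate ball contains at most $C\theta^{-n}$ faces of the grid, and each occurs in $P$ with coefficient $0$ or $1$. Hence
$$\mathbf M(P)\le C\theta^{-n}(\theta r)^k\le C\theta\mu .$$
Apply Lemma 3 to the cycle $z\llcorner O+P+Q$, whose mass is at most $C\mu$. ∎

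## 5. Removing the mass on the skeleton

Let $\Sigma$ be the $(n-1)$-skeleton of a smooth triangulation of $M$. For $0<\kappa\le1$ put
$$\mathbf M_\kappa(A)=\|A\|(M\setminus\Sigma)+\kappa\|A\|(\Sigma).$$
Set $\beta=1/(n+1)$ and $\gamma=\beta^2$. A *scale* is a number $2^{-i}\le r_0$ with $i$ an integer. In this section $C$ denotes constants that depend only on $M$, $\Sigma$ and $\kappa$.

**Proposition 5.** Let $F:X\to\mathcal Z_k(M)$ be mass-continuous, with $\dim X\le m$ and $m\ge1$. For every scale $r$, the family $F$ is homotopic to a mass-continuous family $F'$ with
$$\max_X\mathbf M(F')\le(1+Cr^\gamma)\max_X\mathbf M_\kappa(F)+C\,(m+r^{1-n})\,r^{k-\beta}.$$

### Cells and allowances

Embed $M$ smoothly in some $\mathbb R^\nu$, and rescale the embedding so that
$$\operatorname{dist}_M(y,y')\le|y-y'|_\infty\le C\operatorname{dist}_M(y,y').$$
Balls, distances and masses still refer to the metric of $M$.

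An *$r$-cell* is a nonempty intersection of $\Sigma$ with a half-open dyadic cube of side $r$. We regard the scale $r$ as part of the data of the cell. Cells have the following properties.

- An $r$-cell has diameter at most $r$. It is the disjoint union of at most $2^\nu$ cells of scale $r/2$, called its *children*.
- There are at most $Cr^{1-n}$ cells of scale $r$, since $\Sigma$ is a finite union of Lipschitz images of $(n-1)$-simplices.
- The $r$-cells fall into $\chi$ *classes*, with $\chi$ independent of $r$, so that distinct cells of one class are at distance at least $4r$. To see this, reduce the integer coordinates of the dyadic cubes modulo a large fixed integer.

Give each $r$-cell $c$ the *allowance* $a_c=a(r):=r^{k-n\gamma}$. For a finite partition $\mathcal P$ of $\Sigma$ into cells, define the *cost* of a $k$-chain $A$ by
$$E_{\mathcal P}(A)=\mathbf M_\kappa(A)+\sum_{c\in\mathcal P}\big(\|A\|(c)-a_c\big)^+ .$$
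Restricting a chain to a Borel set does not increase its cost. Moreover,
$$\kappa\mathbf M(A)\le E_{\mathcal P}(A),\qquad E_{\mathcal P}(A+A')\le E_{\mathcal P}(A)+2\mathbf M(A'),\tag{4}$$
$$\mathbf M(A)\le E_{\mathcal P}(A)+\sum_{c\in\mathcal P}a_c.\tag{5}$$

**Lemma 6 (merging).** Let $c_1,\dots,c_J$ be the $r$-cells of one class, and suppose all their children belong to $\mathcal P$. Let $\mathcal P'$ be obtained from $\mathcal P$ by replacing these children with $c_1,\dots,c_J$. Then every family $F$ as in Proposition 5 is homotopic to a mass-continuous family $F'$ with
$$E_{\mathcal P'}(F'(x))\le(1+Cr^\gamma)\,E_{\mathcal P}(F(x))+Cm\,r^{k-\beta}\qquad\text{for all }x\in X.$$

*Proof.* Put $\theta=r^\gamma$ and $a=a(r)=\theta^{-n}r^k$, so that $a/\theta=r^{k-\beta}$. The children of $c_j$ have total allowance at most $2^\nu a$. Hence every chain $A$ satisfies
$$E_{\mathcal P'}(A)\le E_{\mathcal P}(A)+\sum_j\ell_j(A),\qquad\ell_j(A):=\min\big\{2^\nu a,\ (\|A\|(c_j)-a)^+\big\}.\tag{6}$$

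*Step 1: choices at the vertices.* Pick $y_j\in c_j$. The open balls $B_j=B(y_j,2r)$ are disjoint. Put $\eta=a/J$. Subdivide $X$ into a subcomplex of a grid of side $1/q$, so fine that $\mathbf M(F(x)+F(v))\le\eta$ whenever $x$ and $v$ lie in a common cube of $X$.

For an index $j$ and a vertex $v$, let $\mu_{j,v}=\|F(v)\|(B_j)$. Call the pair $(j,v)$

- *light* if $\mu_{j,v}<a$;
- *moderate* if $a\le\mu_{j,v}\le a/\theta$;
- *heavy* if $\mu_{j,v}>a/\theta$.

For a moderate pair, apply Lemma 4 to $F(v)$ at $y_j$. It gives a path $b_{j,v}$ and a ball $O_{j,v}$ with $c_j\subset O_{j,v}\subset B_j$. For the other pairs put $b_{j,v}\equiv0$. In every case $\mathbf M(b_{j,v}(t))\le C_0a/\theta$.

*Step 2: staggered rounding.* Choose disjoint intervals $I_j=[u_j-\delta,u_j+\delta]\subset(0,1)$ for $j=1,\dots,J$, with $\delta>0$. Given $x\in X$, round each coordinate of $qx$ down if its fractional part is less than $u_j$, and up otherwise. Divide by $q$ and call the result $v_j(x)$. It is a vertex of the smallest cube of $X$ containing $x$. Put
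$$t_j(x)=\min\Big\{1,\ \delta^{-1}\min_i\operatorname{dist}(qx_i,\,u_j+\mathbb Z)\Big\}.$$
The function $t_j$ is continuous, and $v_j$ is locally constant where $t_j>0$.

Call $j$ *exceptional* at $x$ if $t_j(x)<1$. This requires some coordinate of $qx$ to have its fractional part in $I_j$. At most $m$ coordinates of $qx$ are not integers, and the $I_j$ are disjoint. So **at most $m$ indices are exceptional at any $x$.**

Define
$$F'(x)=F(x)+\sum_{j=1}^J b_{j,v_j(x)}\big(t_j(x)\big).$$
Each summand is mass-continuous where $t_j>0$. It is also mass-continuous where $t_j=0$, because there are finitely many paths and all start at $0$. Replacing $t_j$ by $\tau t_j$, $0\le\tau\le1$, gives a homotopy from $F$ to $F'$.

*Step 3: the estimate.* Fix $x$ and put $z=F(x)$. Write $\mu_j$, $b_j$, $O_j$ for the data of the pair $(j,v_j(x))$, and call $j$ light, moderate or heavy according to this pair. Since the $B_j$ are disjoint,
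$$\sum_j\mu_j\le\sum_j\big(\|z\|(B_j)+\eta\big)\le\mathbf M(z)+a.\tag{7}$$

Let $G$ be the set of moderate indices that are not exceptional. The balls $O_j$, $j\in G$, are disjoint, so $F'(x)=A+A'$, where
$$A=z\llcorner\Big(M\setminus\bigcup_{j\in G}O_j\Big),\qquad A'=\sum_{j\in G}\big(z\llcorner O_j+b_j(1)\big)+\sum_{j\text{ exceptional}}b_j(t_j(x)).$$
By Lemma 4 and (7),
$$\mathbf M(A')\le\sum_{j\in G}(\eta+C_0\theta\mu_j)+mC_0a/\theta\le C\theta\,\mathbf M(z)+Cma/\theta .$$

Next we bound the losses $\ell_j(A)$. The exceptional indices contribute at most $2^\nu ma$ in total. For the other indices there are three cases.

- If $j$ is light, then $\|A\|(c_j)\le\mu_j+\eta<a+\eta$, so $\ell_j(A)\le\eta$.
- If $j$ is moderate, then $\|A\|(c_j)=0$, so $\ell_j(A)=0$.
- If $j$ is heavy, then $\ell_j(A)\le2^\nu a\le2^\nu\theta\mu_j$.

By (7), $\sum_j\ell_j(A)\le C\theta\,\mathbf M(z)+Cma$. Since $A$ is a restriction of $z$, inequalities (4) and (6) give
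$$
\begin{aligned}
E_{\mathcal P'}(F'(x))&\le E_{\mathcal P}(A)+\sum_j\ell_j(A)+2\mathbf M(A')\\
&\le E_{\mathcal P}(z)+C\theta\,\mathbf M(z)+Cma/\theta .
\end{aligned}
$$
Finally, $\mathbf M(z)\le\kappa^{-1}E_{\mathcal P}(z)$ by (4). ∎

### Proof of Proposition 5

Let $\mathcal P_s$ be the partition of $\Sigma$ into all $s$-cells. For a fixed cycle $z$,
$$\sum_{c\in\mathcal P_s}\big(\|z\|(c)-a(s)\big)^+\le\|z\|\big(\{y:\ \|z\|(B(y,2s))>a(s)\}\big).$$
The measure $\|z\|$ has finite $k$-dimensional density almost everywhere, while $a(s)/s^k\to\infty$ as $s\to0$. By dominated convergence, the right side tends to $0$.

The left side is a 1-Lipschitz function of $z$ in the mass norm. So it tends to $0$ uniformly on the mass-compact set $F(X)$. Fix a scale $s<r$ with
$$\max_X E_{\mathcal P_s}(F)\le\max_X\mathbf M_\kappa(F)+r^k .$$

For $\rho=2s,4s,\dots,r$ in turn, apply Lemma 6 once to each class of $\rho$-cells, each time to the family just obtained. This takes $\mathcal P_s$ to $\mathcal P_r$, and $F$ to a homotopic mass-continuous family $F'$. The errors form geometric series over the scales:
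$$\prod_{\rho\le r}(1+C\rho^\gamma)^\chi\le1+C'r^\gamma,\qquad\sum_{\rho\le r}\chi\,Cm\rho^{k-\beta}\le C'm\,r^{k-\beta}.$$
Here $C'$ depends only on $M,\Sigma,\kappa$, and in particular not on $s$. Hence
$$\max_XE_{\mathcal P_r}(F')\le(1+Cr^\gamma)\max_X\mathbf M_\kappa(F)+Cm\,r^{k-\beta}.$$
The total allowance of $\mathcal P_r$ is at most $Cr^{1-n}a(r)\le Cr^{1-n}r^{k-\beta}$. Now apply (5). ∎

## 6. Proof of Theorem 1

**Upper bound for closed $M$.** Fix $\varepsilon>0$ and take $\Sigma$, $U$, $T$ from Proposition 2. Choose $\kappa\in(0,1]$ with $\kappa C_T\le\varepsilon$. By (2),
$$\mathbf M_\kappa(Tz)\le(1+\varepsilon)^{k+1}\mathbf M(z).$$
None of these choices depends on $p$.

By (B), there is a mass-continuous $p$-sweepout $F:X\to\mathcal Z_k(U)$ with masses at most $\omega_p(U)+1$. Restriction to the $dp$-skeleton is injective on $H^{dp}(X)$, so we may assume $\dim X\le dp$. Then $T\circ F$ is a mass-continuous $p$-sweepout of $M$.

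For large $p$, apply Proposition 5 to $T\circ F$, with $m=dp$ and the scale $r$ satisfying $r\le p^{-1/(n-1)}<2r$. The resulting family is again a mass-continuous $p$-sweepout, so
$$\omega_p(M)\le(1+Cr^\gamma)(1+\varepsilon)^{k+1}\big(\omega_p(U)+1\big)+C\,p^{\,1-\frac{k-\beta}{n-1}} .$$
Since $n\beta<1\le k$, we have $\frac{k-\beta}{n-1}>\frac kn$. The last term is therefore $o(p^{d/n})$. By (A),
$$\limsup_{p\to\infty}p^{-d/n}\omega_p(M)\le(1+\varepsilon)^{k+1}\,\alpha\,\big((1+\varepsilon)^{n+1}\operatorname{Vol}(M)\big)^{k/n}.$$
Let $\varepsilon\to0$.

**Upper bound when $\partial M\ne\emptyset$.** Extend the metric smoothly to the double $N$ of $M$. Shrink it conformally outside $M$ so that $\operatorname{Vol}(N)\le\operatorname{Vol}(M)+\varepsilon$. Restriction from $N$ to $M$ is a transfer that does not increase mass measures, so $\omega_p(M)\le\omega_p(N)$. Apply the closed case to $N$ and let $\varepsilon\to0$.

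**Lower bound.** This is the argument of [LMN], included for completeness. By Vitali's covering theorem there are disjoint smooth closed balls $R_1,\dots,R_J\subset\operatorname{int}M$ with $(1+\varepsilon)$-bi-Lipschitz charts onto Euclidean balls $D_j$, whose volumes $V_j$ satisfy
$$V:=\sum_jV_j\ge(1-\varepsilon)\operatorname{Vol}(M).$$
Restriction to $R_j$ followed by the chart is a transfer $T_j$ from $M$ to $D_j$, and $\sum_j\mathbf M(T_jz)\le(1+\varepsilon)^k\mathbf M(z)$.

Let $p$ be large, put $p_j=\lfloor pV_j/V\rfloor$, and let $F:X\to\mathcal Z_k(M)$ be a mass-continuous $p$-sweepout. Suppose the open sets
$$\{x:\ \mathbf M(T_jF(x))<\omega_{p_j}(D_j)\}$$
cover $X$. After subdivision, $X$ is a union of subcomplexes $X_j$ contained in these sets. By the definition of width, $(F^*\lambda_M)^{p_j}$ vanishes on $X_j$. Taking relative cup products gives $(F^*\lambda_M)^{\sum p_j}=0$. This is impossible, since $\sum p_j\le p$.

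So some $x$ lies in none of these sets. By (B) and (A),
$$(1+\varepsilon)^k\omega_p(M)\ge\sum_j\omega_{p_j}(D_j)=\big(\alpha V^{k/n}+o(1)\big)\,p^{d/n}.$$
Letting $p\to\infty$ and then $\varepsilon\to0$ completes the proof. ∎
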